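\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\M}{\mathcal{M}}
\newcommand{\schild}{\operatorname{schild}}
\newcommand{\pole}{\operatorname{pole}}
\newcommand{\ds}{\partial_s\big|_{s=0}\,}

\begin{document}

\title{A Short Proof of the Quadratic Convergence of\\ Ladder Schemes for Parallel Transport}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schild's ladder approximates parallel transport by a chain of geodesic parallelograms. Guigui and Pennec showed that with $n$ rungs, and with the transported vector scaled by $n^{-\alpha}$, $\alpha\geq1$, its error is at most $\tau n^{-\alpha}+\beta n^{-2}$, where $\tau$ is controlled by the sectional curvature and $\beta$ by the covariant derivative of the curvature. Their proof composes fourth-order expansions of the double exponential and of the neighboring logarithm. We give a short proof that needs only the Jacobi equation and Taylor's formula. The derivative of a rung with respect to one of its sides is described by a Jacobi field that vanishes at the midpoint, and such a field is almost odd. Since the two sides of a parallelogram can be exchanged, the same fact gives the derivative with respect to the other side, and these two derivatives suffice. The resulting constants are explicit and optimal. The same Jacobi field also yields the quadratic convergence of the pole ladder, with exact or approximate geodesics.
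\end{abstract}

\section{Introduction}

Computing with data on a manifold often requires comparing tangent vectors attached to different points. Parallel transport serves this purpose, but it is seldom known in closed form. Ladder methods approximate it using geodesics alone, and are applied for instance to deformations of medical images \cite{LP} and to spaces of curves and surfaces \cite{RHMC}.

Schild's ladder (SL) was popularized by \cite{MTW}, and the consistency of one rung was established in \cite{KMN}. Rumpf and Wirth \cite{RW} proved first-order convergence of a variational version, and \cite{EHRW} derived from it consistent approximations of the covariant derivative and of the curvature. The pole ladder (PL) of Lorenzi and Pennec \cite{LP} is a variant made of midpoint symmetries, a device also found in Nikolaev's work on spaces of bounded curvature \cite{Nik}. Pennec \cite{Pen18} expanded one of its rungs and showed that it is exact in locally symmetric spaces.

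The speed of convergence of these schemes was determined by Guigui and Pennec \cite{GP}. Their main theorem \cite[Thm.~2]{GP} bounds the error of SL by $\tau n^{-\alpha}+\beta n^{-2}$, with $\tau$ controlled by the sectional curvature and $\beta$ by $\nabla R$. It rests on an expansion of one rung \cite[Thm.~1]{GP}, and we know of no proof other than theirs. That proof takes as input Gavrilov's fourth-order expansion of the double exponential \cite{Gav} and Pennec's inversion of it \cite{Pen19}. It substitutes these series into one another, collects the curvature terms and bounds the remainder.

The aim of this paper is to prove both theorems without these series. We differentiate the rung only once in each of its two sides, at the configurations where the parallelogram collapses onto a geodesic. Both derivatives are given by a single linear map $L$, and the only geometric estimate we need is that $L$ is close to the identity (Lemma~\ref{lem:odd}). We never expand the position of the midpoint or transport a vector around a loop.

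The tools are classical. Reversing time in the Jacobi equation is the usual way to prove Cartan's theorem that geodesic symmetries are isometries when $\nabla R=0$ (see \cite[Ch.~8]{dC}). Lemma~\ref{lem:odd} is a quantitative form of that argument, and its case $\nabla R=0$ is the property used for the PL in \cite{Pen18}. Jacobi fields were used to differentiate Schild's construction in \cite{BHSW}, in order to compute gradients, and they underlie the fanning scheme \cite{Louis}. The final summation over the rungs is that of \cite{GP}, written as an induction. What we add is the observation that, because the two sides can be exchanged, this one estimate gives both terms of the error.

Section~\ref{sec:jacobi} proves the estimate, and Section~\ref{sec:schild} completes the proof of the main theorem. Section~\ref{sec:variations} is not needed for it, and recovers the convergence results of \cite{GP} for the PL.

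\subsection{Notations and Assumptions}

Let $(\M,g)$ be a smooth, complete Riemannian manifold of finite dimension, with Levi-Civita connection $\nabla$ and curvature $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. As in \cite{GP}, we write $x_v=\exp_x(v)$, $\log_x$ for the local inverse of $\exp_x$, and $\Pi_x^y$ for parallel transport along the geodesic under consideration. Tensors are measured in operator norm. If the sectional curvatures at $x$ lie in $[-\kappa,\kappa]$, then
\begin{equation}\label{eq:sec}
  \|R(w,v)v\|\leq\kappa\|v\|^2\|w\|,
\end{equation}
because $w\mapsto R(w,v)v$ is self-adjoint and its quadratic form is bounded by $\kappa\|v\|^2\|w\|^2$.

Base points range over a compact set $K$. A vector is \emph{small} if its norm is below a threshold that depends only on $(\M,g)$ and $K$, and the constants in $O(\cdot)$ have the same dependence. All our constructions are compositions of $\exp$, $\log$ and $\Pi$. They are therefore smooth functions of the base point and of the small vectors involved, with derivatives of each order bounded uniformly over $K$.

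\subsection{Jacobi Fields along a Short Geodesic}
\label{sec:jacobi}

Let $w\in T_x\M$ be small and $c(t)=x_{tw}$, $t\in[0,1]$. We identify the tangent spaces along $c$ with $T_x\M$ by parallel transport. The variation field of a family of geodesics around $c$ then solves the Jacobi equation \cite[Ch.~5]{dC}
\[
  J''(t)=-A(t)J(t),\qquad A(t)=R(\,\cdot\,,\dot c(t))\,\dot c(t).
\]
As $\dot c$ is parallel, $A'=(\nabla_{\dot c}R)(\,\cdot\,,\dot c)\dot c$. So if $\|\nabla R\|\leq\lambda$ along $c$,
\begin{equation}\label{eq:A}
  \|A\|=O(\|w\|^2),\qquad \|A'\|\leq\lambda\|w\|^3 .
\end{equation}
Let $\ell$ be the affine function that agrees with $J$ at two distinct times. The error of linear interpolation satisfies $\|J-\ell\|_\infty\leq\|J''\|_\infty\leq O(\|w\|^2)\|J\|_\infty$, and since $w$ is small,
\begin{equation}\label{eq:chord}
  \|J-\ell\|_\infty\leq O(\|w\|^2)\,\|\ell\|_\infty .
\end{equation}
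In particular $J$ is determined by its values at two times, and by a dimension count these values can be chosen freely. We may thus define a linear map $L_w$ of $T_x\M$ by
\begin{equation}\label{eq:L}
  L_wv=Z(1),\quad\text{where $Z$ is the Jacobi field with } Z(0)=-v,\ Z(\tfrac12)=0 .
\end{equation}

\begin{lemma}\label{lem:odd}
If $w$ is small and $\|\nabla R\|\leq\lambda$ along $c$, then for all $v\in T_x\M$,
\[
  \|L_wv-v\|\leq\Big(\frac1{48}+O(\|w\|^2)\Big)\lambda\,\|v\|\,\|w\|^3 .
\]
\end{lemma}

\begin{proof}
Shift time to $[-\frac12,\frac12]$ and set $S(t)=Z(t)+Z(-t)$. Then $S(0)=S'(0)=0$, $S(\frac12)=L_wv-v$, and
\begin{equation}\label{eq:S}
  S''(t)=-A(t)S(t)+\big(A(t)-A(-t)\big)Z(-t).
\end{equation}
By \eqref{eq:chord}, $Z(t)=2tv+O(\|v\|\|w\|^2)$. Hence, by \eqref{eq:A},
\[
  \|S''(t)\|\leq O(\|w\|^2)\|S\|_\infty+\big(4t^2+O(\|w\|^2)\big)\lambda\|v\|\|w\|^3 .
\]
Integrating twice from $0$, with $\int_0^{1/2}(\frac12-t)\,4t^2\,dt=\frac1{48}$, gives
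\[
  \|S\|_\infty\leq O(\|w\|^2)\|S\|_\infty+\big(\tfrac1{48}+O(\|w\|^2)\big)\lambda\|v\|\|w\|^3 .
\]
It remains to move the first term to the left-hand side.
\end{proof}

\section{Schild's Ladder}
\label{sec:schild}

We recall the construction of one rung, expand it by means of Lemma~\ref{lem:odd}, and then add up the errors of the rungs.

\subsection{Elementary Construction}

Let $v,w\in T_x\M$ be small. One rung carries $v$ from $x$ to $x_w$ as follows.
\begin{enumerate}
  \item The first diagonal is the geodesic from $x_v$ to $x_w$. Let $m$ be its midpoint.
  \item The second diagonal is the geodesic that starts at $x$ and has the same midpoint. It ends at $z(v,w)=\exp_x(2\log_x m)$.
  \item The output is $\schild(x,w,v)=\log_{x_w}z(v,w)$.
\end{enumerate}
All these geodesics are parametrized by $[0,1]$. To compare the output with $v$, put
\[
  u(v,w)=\Pi_{x_w}^x\schild(x,w,v)\in T_x\M .
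\]
The midpoint of two points does not depend on their order, and $z(0,w)=x_w$. Therefore
\begin{equation}\label{eq:trivial}
  z(v,w)=z(w,v),\qquad u(0,w)=0,\qquad u(v,0)=v .
\end{equation}

\subsection{Taylor Expansion}

The following statement contains \cite[Thm.~1]{GP}. It keeps the part of $u$ that is linear in $v$ exact, so that the remainder is quadratic in $v$.

\begin{theorem}\label{thm:rung}
For small $v,w\in T_x\M$,
\begin{equation}\label{eq:rung}
  u(v,w)=L_wv+\frac12R(w,v)v+O\big(\|v\|^2\|w\|\,(\|v\|+\|w\|)\big).
\end{equation}
In particular, $u(v,w)=v+\frac12R(w,v)v+O\big((\|v\|+\|w\|)^4\big)$.
\end{theorem}

\begin{proof}
\emph{Derivative at $v=0$.} Replace $v$ by $sv$. At $s=0$ both diagonals are the geodesic $t\mapsto x_{tw}$, so their variation fields $J_1,J_2$ are Jacobi fields along it. The endpoints and the common midpoint of the diagonals give
\[
  J_1(0)=v,\qquad J_1(1)=0,\qquad J_2(0)=0,\qquad J_2(\tfrac12)=J_1(\tfrac12).
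\]
Thus $J_2-J_1$ is the field $Z$ of \eqref{eq:L}, and $J_2(1)=L_wv$. As the differential of $\log_{x_w}$ at $x_w$ is the identity,
\begin{equation}\label{eq:dv}
  \ds z(sv,w)=\Pi_x^{x_w}L_wv,\qquad \ds u(sv,w)=L_wv .
\end{equation}

\emph{Derivative at $w=0$.} Now replace $w$ by $sw$. The geodesic from $x_{sw}$ to $z(v,sw)$ has initial velocity $\Pi_x^{x_{sw}}u(v,sw)$, and at $s=0$ it is $t\mapsto x_{tv}$. Its variation field $Y$ satisfies $Y(0)=w$ and, since $\nabla$ is torsion-free, $Y'(0)=\ds u(v,sw)$. Because $z(v,sw)=z(sw,v)$, we can apply \eqref{eq:dv} and Lemma~\ref{lem:odd} with $v$ and $w$ exchanged:
\[
  Y(1)=L_vw=w+O(\|v\|^3\|w\|).
\]
Along $t\mapsto x_{tv}$, \eqref{eq:chord} now gives $Y=w+O(\|v\|^2\|w\|)$, and then \eqref{eq:A} gives $Y''=-R(w,v)v+O(\|v\|^3\|w\|)$. Hence
\begin{equation}\label{eq:dw}
  \ds u(v,sw)=Y(1)-Y(0)-\int_0^1(1-t)Y''(t)\,dt=\frac12R(w,v)v+O(\|v\|^3\|w\|).
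\end{equation}

\emph{Remainder.} Let $F(v,w)=u(v,w)-L_wv$. By \eqref{eq:trivial} and \eqref{eq:dv}, this smooth function vanishes at $v=0$ together with $\partial_vF$, for every $w$. The same is then true of $\partial_w^2F$, so $\partial_w^2F=O(\|v\|^2)$. Taylor's formula in $w$ yields
\[
  F(v,w)=F(v,0)+\ds F(v,sw)+O(\|v\|^2\|w\|^2).
\]
By Lemma~\ref{lem:odd}, $L_w=\mathrm{Id}+O(\|w\|^3)$. So the first term on the right is zero and the second is \eqref{eq:dw}. Both claims follow.
\end{proof}

\subsection{Numerical Scheme and Convergence}

From now on $v,w\in T_x\M$ are arbitrary, and $K$ contains the geodesic $\gamma(t)=x_{tw}$, $t\in[0,1]$. Put $x_i=\gamma(i/n)$ and $w_i=\dot\gamma(i/n)$. For $\alpha\geq1$, the scheme of \cite{GP} is
\begin{equation}\label{eq:scheme}
  v_0=v,\qquad v_{i+1}=n^\alpha\schild\Big(x_i,\frac{w_i}{n},\frac{v_i}{n^\alpha}\Big).
\end{equation}
In estimates involving $n$, the constants in $O(\cdot)$ may depend on the fixed data, but not on $n$, $i$ or $\alpha$. We state the summation separately, as it serves for all the schemes.

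\begin{lemma}\label{lem:sum}
Let $\epsilon\geq0$ and $\rho\geq\|v\|+\epsilon$. Consider any scheme with $v_0=v$ such that, whenever $i<n$ and $\|v_i\|\leq\rho$, the vector $v_{i+1}\in T_{x_{i+1}}\M$ is defined and $\|v_{i+1}-\Pi_{x_i}^{x_{i+1}}v_i\|\leq\epsilon/n$. Then $\|v_i-\Pi_x^{x_i}v\|\leq i\epsilon/n$ for all $i\leq n$.
\end{lemma}

\begin{proof}
Parallel transport is an isometry. The bound for $i$ thus implies $\|v_i\|\leq\rho$, and the triangle inequality gives the bound for $i+1$.
\end{proof}

We can now prove the main theorem of \cite{GP}, with explicit constants.

\begin{theorem}\label{thm:main}
Let $\kappa>0$ and $\lambda\geq0$ be upper bounds, at the points of $\gamma$, for the absolute value of the sectional curvature and for $\|\nabla R\|$. For every $\theta>1$ there is $N$ such that, for all $n>N$ and all $\alpha\geq1$, the sequence \eqref{eq:scheme} is well defined and
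\[
  \|v_n-\Pi_x^{x_n}v\|\leq\frac{\tau}{n^\alpha}+\frac{\beta}{n^2},
  \qquad \tau=\frac{\theta}{2}\,\kappa\|v\|^2\|w\|,\qquad \beta=\frac{\theta}{48}\,\lambda\|v\|\|w\|^3 .
\]
\end{theorem}

\begin{proof}
We may assume $v\neq0$. Let $\rho=\theta^{1/3}\|v\|$ and $\epsilon=\tau n^{-\alpha}+\beta n^{-2}$, so that $\rho\geq\|v\|+\epsilon$ for large $n$. If $\|v_i\|\leq\rho$, the vectors $v_i/n^\alpha$ and $w_i/n$ are $O(1/n)$. We apply \eqref{eq:rung} to them and multiply by $n^\alpha$. By \eqref{eq:sec} and Lemma~\ref{lem:odd},
\[
  \|v_{i+1}-\Pi_{x_i}^{x_{i+1}}v_i\|\leq
  \Big(\frac\kappa2+O(n^{-1})\Big)\frac{\rho^2\|w\|}{n^{\alpha+1}}
  +\Big(\frac1{48}+O(n^{-2})\Big)\frac{\lambda\rho\|w\|^3}{n^3}.
\]
This is at most $\epsilon/n$ for large $n$, and Lemma~\ref{lem:sum} concludes.
\end{proof}

In particular the convergence is quadratic for $\alpha\geq2$, and $\beta=0$ in a locally symmetric space.

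\begin{remark}\label{rem:coef}
Since $A''=O(\|w\|^4)$, equation \eqref{eq:S} reads $S''=-4t^2(\nabla_wR)(v,w)w+O(\|v\|\|w\|^4)$ for small $w$. Hence
\begin{equation}\label{eq:coef}
  L_wv=v+\frac1{48}(\nabla_wR)(w,v)w+O(\|v\|\|w\|^4).
\end{equation}
We shall see that $L_w$ is also the linear part of the PL, and \eqref{eq:coef} agrees with the expansion in \cite{Pen18}, which is written in terms of $w/2$. For SL, the July 2020 preprint of \cite{GP} has $7/48$ in place of $1/48$. This does not affect the statements of its Theorems 1 and 2.
\end{remark}

\begin{remark}
Let $R_t$ be the curvature tensor at $\gamma(t)$, transported to $x$. By Lemma~\ref{lem:sum}, $\Pi_{x_i}^xv_i=v+O(1/n)$. The errors given by \eqref{eq:rung} and \eqref{eq:coef} therefore add up to two Riemann sums, and the integrand of the second is $\frac{d}{dt}R_t(w,v)w$. Thus
\[
  \Pi_{x_n}^xv_n-v=\frac1{2n^\alpha}\int_0^1R_t(w,v)v\,dt+\frac1{48n^2}(R_1-R_0)(w,v)w+O(n^{-\alpha-1}+n^{-3}).
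\]
It follows that neither $\frac12$ nor $\frac1{48}$ can be lowered in Theorem~\ref{thm:main}. Take $v\perp w$. For the first constant, use the round sphere and $\alpha=1$. For the second, use $\alpha=3$ and a meridian of a surface of revolution along which the Gauss curvature is a nonconstant affine function of arc length.
\end{remark}

\section{Variations of the Scheme}
\label{sec:variations}

Lemma~\ref{lem:odd} also gives the two convergence results of \cite{GP} for the pole ladder. The individual quartic coefficients of one rung, studied in \cite{Pen18,GP}, are not needed, and we do not recompute them.

\subsection{Pole Ladder}

Let $\sigma_m(p)=\exp_m(-\log_mp)$ be the geodesic symmetry at $m$. For small $v,w\in T_x\M$, one rung of the PL is
\[
  \pole(x,w,v)=-\log_{x_w}\sigma_m(x_v),\qquad m=x_{w/2}.
\]
The geodesics from $p$ to $\sigma_m(p)$ all have midpoint $m$. When $p$ moves, their variation field vanishes at time $\frac12$, so \eqref{eq:L} gives
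\begin{equation}\label{eq:dsigma}
  (d\sigma_m)_p=-\Pi_p^{\sigma_m(p)}L_{2\log_pm}.
\end{equation}
Thus $\sigma_m$ is almost an isometry, and the next proof deduces that it almost preserves geodesics. The letter $C$ denotes absolute constants, which may change from line to line.

\begin{lemma}\label{lem:pole}
Let $v,w$ be small, $r=\|v\|+\|w\|$, and $\|\nabla R\|\leq\lambda$ on the geodesic from $x$ to $x_w$. Then
\[
  \|\pole(x,w,v)-\Pi_x^{x_w}v\|\leq\big(C\lambda+O(r)\big)\,r^3\|v\| .
\]
\end{lemma}

\begin{proof}
Write $\sigma=\sigma_m$ and $h=\sigma^*g-g$. Between $p$ and $\sigma(p)$ we have $\|\nabla R\|\leq\lambda+O(d(m,p))$, so \eqref{eq:dsigma} and Lemma~\ref{lem:odd} give $\|h_p\|\leq C\lambda\,d(m,p)^3+O(d(m,p)^4)$. In normal coordinates at $m$, the Taylor expansion of $h$ therefore starts with a homogeneous cubic that is bounded by $C\lambda$ on the unit ball. By polarization, so is the differential of this cubic. Hence $\|\nabla h\|\leq(C\lambda+O(r))r^2$ within distance $r$ of $m$.

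By Koszul's formula, the difference $T$ between the Levi-Civita connections of $\sigma^*g$ and $g$ satisfies
\[
  2(\sigma^*g)(T(X,X),Y)=2(\nabla_Xh)(X,Y)-(\nabla_Yh)(X,X).
\]
If $X$ is the velocity of the geodesic $t\mapsto x_{tv}$, the curve $t\mapsto\sigma(x_{tv})$ has covariant acceleration $a=d\sigma(T(X,X))$. So $\|a\|\leq\eta$, where $\eta=(C\lambda+O(r))r^2\|v\|^2$.

Let $\xi(t)=\log_{x_w}\sigma(x_{tv})$ be this curve in normal coordinates at $x_w$, with Christoffel symbols $\Gamma$. It solves $\xi''+\Gamma_\xi(\xi',\xi')=a$, and the line $t\xi'(0)$ solves the same equation with $a=0$. Both have speed $O(r)$, so their difference $\delta(t)=\xi(t)-t\xi'(0)$ satisfies, in the coordinate norm,
\[
  \|\delta''\|\leq2\eta+O(r)(\|\delta\|+\|\delta'\|),\qquad \delta(0)=\delta'(0)=0 .
\]
As $\|\delta\|_\infty\leq\|\delta'\|_\infty\leq\|\delta''\|_\infty$ and $r$ is small, $\|\delta(1)\|\leq4\eta$. Finally $\delta(1)=\Pi_x^{x_w}L_wv-\pole(x,w,v)$ by \eqref{eq:dsigma}, and Lemma~\ref{lem:odd} bounds $L_wv-v$.
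\end{proof}

\begin{theorem}\label{thm:pole}
Let $v,w\in T_x\M$, and let $\lambda>0$ bound $\|\nabla R\|$ on $\gamma$. Put $v_0=v$ and $v_{i+1}=n\pole(x_i,w_i/n,v_i/n)$. For $n$ large enough,
\[
  \|v_n-\Pi_x^{x_n}v\|\leq\frac{C\lambda\|v\|(\|v\|+\|w\|)^3}{n^2}.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:pole}, the hypotheses of Lemma~\ref{lem:sum} hold for large $n$ with $\rho=2\|v\|$ and $\epsilon$ equal to the right-hand side.
\end{proof}

\subsection{Schemes with Approximate Geodesics}

As in \cite{GP}, we now work in a chart containing $\gamma$, in which points and vectors can be subtracted. Let $m_i=\gamma(\frac{2i+1}{2n})$. Suppose that we only know approximate nodes and maps, with
\begin{equation}\label{eq:approx}
\begin{aligned}
  \tilde m_i&=m_i+O(n^{-4}),&\qquad \widetilde{\exp}_p(a)&=\exp_p(a)+O(n^{-4}),\\
  \tilde x_n&=x_n+O(n^{-4}),&\qquad \widetilde{\log}_p(q)&=\log_p(q)+O(n^{-4}),
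\end{aligned}
\end{equation}
uniformly when $d(p,\gamma)$, $\|a\|$ and $d(p,q)$ are $O(1/n)$. This covers the setting of \cite[Thm.~4]{GP}. There, the nodes come from a fourth-order integrator of step $1/n$, $\widetilde{\exp}$ is one step of that integrator, and $\widetilde{\log}$ is a numerical inverse assumed to have the accuracy above. The scheme is
\[
  \tilde z_0=\widetilde{\exp}_x\Big(\frac vn\Big),\qquad
  \tilde z_{i+1}=\widetilde{\exp}_{\tilde m_i}\big(-\widetilde{\log}_{\tilde m_i}\tilde z_i\big),\qquad
  \tilde v_n=(-1)^n\,n\,\widetilde{\log}_{\tilde x_n}\tilde z_n .
\]

\begin{theorem}
Under the assumptions \eqref{eq:approx}, $\|\tilde v_n-\Pi_x^{x_n}v\|=O(n^{-2})$.
\end{theorem}

\begin{proof}
We read the computed points from the exact nodes: put $v_0=v$ and $v_i=(-1)^in\log_{x_i}\tilde z_i$ for $i\geq1$. Suppose that $\|v_i\|\leq\|v\|+1$. Then $\tilde z_i$ is within $O(1/n)$ of $\tilde m_i$. Since $\exp$ and $\log$ are locally Lipschitz in both arguments, \eqref{eq:approx} gives
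\[
  \tilde z_{i+1}=\sigma_{m_i}\Big(\exp_{x_i}\frac{(-1)^iv_i}{n}\Big)+O(n^{-4}).
\]
Applying $(-1)^{i+1}n\log_{x_{i+1}}$ and then Lemma~\ref{lem:pole}, we get
\[
  v_{i+1}=(-1)^in\pole\Big(x_i,\frac{w_i}{n},\frac{(-1)^iv_i}{n}\Big)+O(n^{-3})=\Pi_{x_i}^{x_{i+1}}v_i+O(n^{-3}).
\]
By Lemma~\ref{lem:sum}, $v_n=\Pi_x^{x_n}v+O(n^{-2})$, and by \eqref{eq:approx}, $\tilde v_n=v_n+O(n^{-3})$.
\end{proof}

\section{Conclusion}

The convergence theorem for Schild's ladder follows from two symmetries. Reversing time about the midpoint of a geodesic changes the Jacobi equation only through $\nabla R$, which accounts for the term $\beta/n^2$. Exchanging the two sides of the parallelogram turns the same estimate into the curvature term $\frac12R(w,v)v$, which accounts for $\tau/n^\alpha$. The argument also shows that Schild's ladder and the pole ladder have exactly the same linear part $L_w$. This explains why rescaling the transported vector cannot, in general, make either of them converge faster than quadratically.

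\end{document}
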